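\documentclass[twocolumn,amssymb,aps,nofootinbib]{revtex4}
\usepackage{times,mathptmx,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The largest permanent of a convertible matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix of zeroes and ones is convertible if its permanent becomes a
determinant when suitable entries are negated. We show that the largest
permanent of a convertible matrix of order $n$ is $9^q2^r$, where $n-1=3q+r$
and $0\le r\le 2$, and we find every matrix that attains it. Equivalently,
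this is the largest number of perfect matchings of a simple, bipartite,
Pfaffian graph with $2n$ vertices, and the largest order of a finite
Kasteleyn cokernel of such a graph.

The extremal matrices are built from the cube and the square by pivoting on
edges that lie in no perfect matching. As a consequence, every simple Pfaffian
graph with $2n$ vertices, bipartite or not, has fewer than $4.17^n$ perfect
matchings.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

P\'olya \cite{Polya} asked when a permanent can be computed as a determinant
after changing the signs of some entries. A square $(0,1)$-matrix for which
this is possible is called \emph{convertible}. Kasteleyn and Percus
\cite{Kasteleyn,Percus} showed that the matrices of planar bipartite graphs are
convertible. The convertible matrices with positive permanent are also the
supports of the sign-nonsingular matrices of qualitative linear algebra
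\cite{BS}. Little \cite{Little} characterized them by an excluded subgraph, and
their structure was found by McCuaig \cite{McCuaig} and by Robertson, Seymour,
and Thomas \cite{RST}.

There are two basic extremal problems about a convertible matrix of order $n$
with positive permanent: how many ones it can have, and how large its permanent
can be. Gibson \cite{Gibson} solved the first problem in 1971. The answer is
$(n^2+3n-2)/2$, and it is attained by the full Hessenberg matrix, whose
permanent is $2^{n-1}$. Convertible matrices were studied further by Kr\"auter
and Seifter \cite{KS} and by Brualdi and Shader \cite{BS}. Friedland
\cite{Friedland} and Behmaram and Friedland \cite{BF} bounded numbers of
matchings in Pfaffian graphs with Hadamard's inequality. That method is
effective for sparse graphs, but at Gibson's density it gives a bound of the
form $n^{n/2+o(n)}$. As far as we know, neither the maximum in the second
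problem nor its rate of growth has been determined.

Here we solve the second problem for every $n$. Let
$$g(3q+r)=9^q2^r \qquad (q\ge 0,\quad 0\le r\le 2).$$
Theorem~\ref{th:main} says that the maximum is $g(n-1)$, so that for
$n=1,2,3,\ldots$ it is
$$1,\ 2,\ 4,\ 9,\ 18,\ 36,\ 81,\ 162,\ 324,\ 729,\ \ldots.$$
In particular the Hessenberg matrix is optimal only for $n\le 3$, and it falls
behind by an exponential factor. The theorem also lists the extremal matrices.

The proof is short, given one deep input, an edge bound for Pfaffian braces
from \cite{RST}. In Section~\ref{s:splice} we describe an operation,
\emph{splicing}, under which the permanent is multiplicative while $n-1$ is
additive. It is a deleted pivot in the sense of Kuperberg \cite{Kuperberg},
applied to a block triangular matrix. We then compare a general convertible
matrix with a splice, using a matrix form of the tight cut decomposition of
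Lov\'asz \cite{Lovasz}. We claim no novelty for the operation itself. It is a
case of Craigen's weaving of matrices \cite{Craigen}, and the compatibility of
Pfaffian orientations with tight cuts is due to Vazirani and Yannakakis
\cite{VY} and Little and Rendl \cite{LR}. We have not been able to consult
\cite{KS} or \cite{BS}, and some of our extremal examples may appear there. Our
contribution is the sharp upper bound and its equality case, in
Section~\ref{s:max}. Section~\ref{s:cons} treats cokernels, weighted matrices,
and non-bipartite graphs.

\section{Preliminaries}
\label{s:prelim}

\subsection{Graph conventions}

All graphs are finite and simple. An $n\times n$ $(0,1)$-matrix $A$ defines a
bipartite graph $G(A)$, with a vertex for each row and each column and an edge
for each entry 1. A \emph{diagonal} of $A$ is a set of $n$ non-zero entries
with one in every row and every column. Thus the diagonals are the perfect
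matchings of $G(A)$, and there are $\per A$ of them. We identify matrices that
differ by permutations of rows and of columns.

A \emph{signing} of $A$ is a matrix $K$ with $|K_{i,j}|=A_{i,j}$ for all $i$
and $j$. It is a \emph{Kasteleyn signing} if
$$|\det K|=\per A,$$
and $A$ is convertible if it has one. More generally, a graph is
\emph{Pfaffian} if it has an orientation for which all non-zero terms in the
Pfaffian of its skew adjacency matrix agree in sign. The graph $G(A)$ is
Pfaffian exactly when $A$ is convertible.

A \emph{brace} is a connected bipartite graph in which every matching with at
most two edges extends to a perfect matching.

\begin{theorem}[Robertson, Seymour, Thomas]
A Pfaffian brace with $v\ge 3$ vertices has at most $2v-4$ edges
\cite[\S7]{RST}.
\label{th:rst}
\end{theorem}

Two convertible matrices play a special role. The \emph{square} $S$ is the
$2\times 2$ matrix of ones. The \emph{cube} $C$ is the $4\times 4$ matrix with
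zeroes on the main diagonal and ones elsewhere. They are named for their
graphs, and their permanents are $2$ and $9$. The signings
\begin{equation}
\begin{pmatrix}1&1\\-1&1\end{pmatrix}
\qquad
\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
\label{e:atoms}
\end{equation}
have orthogonal rows, so their absolute determinants are also $2$ and $9$.

\subsection{Matrix algebra}

An $l\times k$ \emph{zero block} of a matrix is a zero submatrix with $l\ge1$
rows and $k\ge1$ columns. We call $k+l$ its \emph{span}. The Frobenius-K\"onig
theorem says that a $(0,1)$-matrix of order $n$ has no diagonal if and only if
it has a zero block of span $n+1$. Hadamard's inequality says that the absolute
determinant of a real matrix is at most the product of the lengths of its rows.
If no row vanishes, equality holds only when the rows are orthogonal.

We use the following terminology from \cite{Kuperberg}. Two integer matrices
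are \emph{stably equivalent} if they are related by invertible integer row and
column operations, and by adding or removing a direct summand $(1)$. If $M$ has
$n$ rows, then its cokernel
$$\coker M=\Z^n/\mathrm{im}\,M$$
depends only on its stable equivalence class. For square, non-singular $M$, the
order of this group is $|\det M|$. If an entry of $M$ is $\pm1$, we can use it
to clear the rest of its row and column, and then discard both. This stable
equivalence is a \emph{deleted pivot}. The cokernel of a Kasteleyn signing is a
\emph{Kasteleyn cokernel}.

\subsection{The function $g$}

The ratio $g(a+1)/g(a)$ is either $2$ or $9/4$. Hence $g$ is strictly
increasing, and
\begin{equation}
g(n-1)\ge 9\cdot 2^{n-4}\qquad(n\ge4).
\label{e:glow}
\end{equation}
We also have
\begin{equation}
g(a)g(b)\le g(a+b).
\label{e:super}
\end{equation}
Indeed, the two sides are equal if the remainders of $a$ and $b$ modulo 3 add
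to at most 2. Otherwise their ratio is $8/9$.

\section{Splicing}
\label{s:splice}

\subsection{Pivoting on an unused edge}
\label{s:pivot}

Suppose that a $(0,1)$-matrix $A$ of order $n$ has an $l\times k$ zero block of
span $n-1$. Then we can write
\begin{equation}
A=\left(\begin{array}{c|c}P&B\\ \hline 0&Q\end{array}\right),
\label{e:cut}
\end{equation}
where $P$ is $(k+1)\times k$ and $Q$ is $l\times(l+1)$. A diagonal of $A$ has
$k$ entries in $P$ and $l$ entries in $Q$, and therefore exactly one entry in
$B$. Let $p_i$ be the permanent of $P$ without row $i$, and let $q_j$ be the
permanent of $Q$ without column $j$. Sorting the diagonals by their entry in
$B$, we obtain
\begin{equation}
\per A=\sum_{i,j}p_iB_{i,j}q_j.
\label{e:per}
\end{equation}
Now let $K$ be a signing of $A$ with blocks $\tilde P$, $\tilde B$, and
$\tilde Q$. If $\tilde p_i$ and $\tilde q_j$ are the corresponding maximal
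minors of $\tilde P$ and $\tilde Q$, the same sorting gives
\begin{equation}
\det K=\sum_{i,j}\pm\,\tilde p_i\tilde B_{i,j}\tilde q_j.
\label{e:det}
\end{equation}

In the other direction, let
$$A_1=\left(\begin{array}{c|c}P&u\end{array}\right)\qquad
A_2=\left(\begin{array}{c}v\\ \hline Q\end{array}\right)$$
be square matrices of orders $k+1$ and $l+1$, with a chosen column $u$ and a
chosen row $v$. Their \emph{splice} is the matrix
$$A_1*A_2=\left(\begin{array}{c|c}P&uv\\ \hline 0&Q\end{array}\right)$$
of order $k+l+1$. Any column of $A_1$ and any row of $A_2$ may be chosen, and
we omit this choice from the notation. A splice of $(0,1)$-matrices is a
$(0,1)$-matrix, and a splice of signings is a signing of the splice.

\begin{proposition} Let $A_1$ and $A_2$ have Kasteleyn signings $K_1$ and
$K_2$. Then
$$\per(A_1*A_2)=(\per A_1)(\per A_2),$$
and $K_1*K_2$ is a Kasteleyn signing of $A_1*A_2$. Moreover $K_1*K_2$ is stably
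equivalent to a matrix
$$T=\left(\begin{array}{c|c}K_1&0\\ \hline E&K_2\end{array}\right)$$
in which $E$ has a single non-zero entry.
\label{p:splice}
\end{proposition}

\begin{proof} When $B=uv$, the sum \eqref{e:per} factors as
$$\Bigl(\sum_i p_iu_i\Bigr)\Bigl(\sum_j v_jq_j\Bigr).$$
These factors are the expansions of $\per A_1$ along $u$ and of $\per A_2$
along $v$.

Let $\tilde u$ and $\tilde v$ be the chosen column of $K_1$ and the chosen row
of $K_2$, and set
$$T=\left(\begin{array}{cc|c}
\tilde P&\tilde u&0\\ \hline 0&-1&\tilde v\\ 0&0&\tilde Q
\end{array}\right).$$
For each $i\le k+1$, we add $\tilde u_i$ times the middle row to row $i$. This
changes the top block row to $(\tilde P,0,\tilde u\tilde v)$. Thus the deleted
pivot at the entry $-1$ produces $K_1*K_2$, and
\begin{align*}
|\det(K_1*K_2)|&=|\det T|=|\det K_1|\,|\det K_2|\\
&=\per(A_1*A_2).\qedhere
\end{align*}
\end{proof}

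Note that the pivot entry lies on no diagonal of $T$. It has no effect on the
determinant, but it allows us to lower the order by one.

\begin{example} Splicing the last column of the signed cube in \eqref{e:atoms}
with the first row of the signed square yields
$$\begin{pmatrix}
0&1&1&1&1\\ -1&0&1&-1&-1\\ -1&-1&0&1&1\\ -1&1&-1&0&0\\ 0&0&0&-1&1
\end{pmatrix}.$$
Its determinant has 18 non-zero terms, all with the same sign. The Hessenberg
matrix of order 5 has only 16 diagonals.
\end{example}

\subsection{Tight cuts}

A matrix of the form \eqref{e:cut} need not be a splice, because $B$ need not
have rank one. If it is convertible, however, there is a convertible splice of
the same order with at least as many diagonals.

\begin{proposition} Let $A$ be a convertible matrix of the form \eqref{e:cut}
with $\per A>0$. Then there are convertible matrices $A_1$ and $A_2$ of orders
$k+1$ and $l+1$ such that
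$$\per A\le(\per A_1)(\per A_2).$$
If equality holds and every 1 in $A$ lies on a diagonal, then $A=A_1*A_2$.
\label{p:cut}
\end{proposition}

\begin{proof} Call a pair $(i,j)$ \emph{active} if $p_iB_{i,j}q_j>0$, that is,
if $B_{i,j}$ is a 1 that lies on a diagonal of $A$. Let $I$ be the set of first
indices of active pairs and let $J$ be the set of second indices. Let the
column $u$ be the indicator vector of $I$, and let the row $v$ be the indicator
vector of $J$. We define $A_1$ from $P$ and $u$, and $A_2$ from $v$ and $Q$, as
in Section~\ref{s:pivot}. By \eqref{e:per},
\begin{align}
\per A&=\sum_{i\in I,\ j\in J}p_iB_{i,j}q_j \notag\\
&\le\Bigl(\sum_{i\in I}p_i\Bigr)\Bigl(\sum_{j\in J}q_j\Bigr)
=(\per A_1)(\per A_2).
\label{e:fill}
\end{align}

To see that $A_1$ and $A_2$ are convertible, take a Kasteleyn signing $K$ of
$A$. Equations \eqref{e:per} and \eqref{e:det} give us
\begin{align*}
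\per A=|\det K|&\le\sum_{i,j}|\tilde p_i|\,B_{i,j}\,|\tilde q_j|\\
&\le\sum_{i,j}p_iB_{i,j}q_j=\per A.
\end{align*}
Since $|\tilde p_i|\le p_i$ and $|\tilde q_j|\le q_j$, it follows that
$|\tilde p_i|=p_i$ for all $i\in I$ and $|\tilde q_j|=q_j$ for all $j\in J$.
Let
$$\tilde u_i=(-1)^i\sgn\tilde p_i$$
for $i\in I$, and let $\tilde u_i=0$ otherwise. Expansion along the last column
shows that
$$\bigl|\det\left(\begin{array}{c|c}\tilde P&\tilde u\end{array}\right)\bigr|
=\sum_{i\in I}|\tilde p_i|=\per A_1.$$
So $A_1$ is convertible. The transposed argument applies to $A_2$.

Finally, $p_iq_j>0$ for every $(i,j)\in I\times J$. Equality in \eqref{e:fill}
therefore forces $B_{i,j}=1$ on all of $I\times J$. If every 1 in $A$ lies on a
diagonal, then $B$ vanishes outside $I\times J$. The two conditions together
say that $B=uv$.
\end{proof}

\section{The maximum}
\label{s:max}

\subsection{Braces}

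We next bound the matrices to which Proposition~\ref{p:cut} does not apply.
They are sparse enough that we can use Hadamard's inequality as in
\cite{Friedland,BF}.

\begin{proposition} Let $A$ be a convertible matrix of order $n\ge3$ with no
zero block of span $n-1$. Then $n\ge4$ and
$$\per A\le 9\cdot2^{n-4},$$
with equality only if $A$ is the cube.
\label{p:brace}
\end{proposition}

\begin{proof} Since $n-1\ge2$, any zero block of span greater than $n-1$
contains one of span $n-1$. Thus all zero blocks of $A$ have span at most
$n-2$.

We first check that $G(A)$ is a brace. If we delete any $t\le2$ rows and any
$t$ columns, the remaining matrix has order $n-t$ and no zero block of span
$n-t+1$. It has a diagonal by the Frobenius-K\"onig theorem. Hence every
matching with at most two edges extends to a perfect matching. In particular
each component of $G(A)$ has equally many rows and columns. If there were more
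than one component, then $A$ would have a zero block of span $n$. So $G(A)$ is
connected.

By Theorem~\ref{th:rst}, the row sums $d_1,\ldots,d_n$ of $A$ satisfy
$$d_1+\dots+d_n\le 4n-4.$$
A row with at most two ones would contain a $1\times(n-2)$ zero block, so every
$d_i$ is at least 3. Thus $3n\le4n-4$, or $n\ge4$.

Every integer $d\ge3$ satisfies
$$d\le 4\,(4/3)^{d-4},$$
with equality exactly when $d$ is 3 or 4. (The right side is a strictly convex
function that meets the left side at these two points.) Therefore, if $K$ is a
Kasteleyn signing of $A$,
\begin{equation}
(\per A)^2=(\det K)^2\le\prod_i d_i\le 4^n(4/3)^{-4}.
\label{e:had}
\end{equation}
Taking square roots gives the stated bound.

Suppose that equality holds in \eqref{e:had}. Then the rows of $K$ are
orthogonal, four of the row sums of $A$ are 3, and the other $n-4$ are 4. The
hypotheses and the permanent are unchanged by transposition, so the same is
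true of the columns. Hence
$$KK^T=D\qquad K^TK=D',$$
where $D$ and $D'$ are the diagonal matrices of row sums and column sums of
$A$. It follows that
$$DK=KK^TK=KD'.$$
This equation says that adjacent vertices of $G(A)$ have the same degree. Since
$G(A)$ is connected, all degrees are equal. Thus $n=4$, and $A$ has exactly one
zero in each row and each column. It is the cube.
\end{proof}

\subsection{General matrices}

An \emph{iterated splice} of a list of matrices is obtained by repeatedly
replacing two members of the list by a splice of them, until only one remains.
The iterated splice of the empty list is the matrix $(1)$.

\begin{theorem} Let $n-1=3q+r$ with $0\le r\le2$. Every convertible
$(0,1)$-matrix $A$ of order $n$ satisfies
$$\per A\le 9^q2^r.$$
The convertible matrices of order $n$ that attain this bound are precisely the
iterated splices of $q$ cubes and $r$ squares.
\label{th:main}
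\end{theorem}

\begin{proof} By Proposition~\ref{p:splice}, an iterated splice of $q$ cubes
and $r$ squares is convertible. Its order is $1+3q+r$ and its permanent is
$9^q2^r$.

We prove the bound and the converse together, by induction on $n$. Both are
immediate for $n\le2$, so we let $n\ge3$. It suffices to show that if $A$ is
convertible and
\begin{equation}
\per A\ge g(n-1),
\label{e:assume}
\end{equation}
then $A$ is an iterated splice of $q$ cubes and $r$ squares.

We claim that every 1 in $A$ lies on a diagonal. If some 1 does not, then its
complementary submatrix has no diagonal, and so it has a zero block of span
$n$. In this case $A$ is block triangular with square diagonal blocks of orders
$a,b\ge1$, where $a+b=n$. The permanent of $A$ is the product of the permanents
of these blocks, and likewise for the determinant of any signing. Since
$\per A>0$, a Kasteleyn signing of $A$ restricts to a Kasteleyn signing of each
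block. By induction and \eqref{e:super},
$$\per A\le g(a-1)g(b-1)\le g(n-2)<g(n-1).$$
This contradicts \eqref{e:assume} and proves the claim.

If $A$ has no zero block of span $n-1$, then Proposition~\ref{p:brace} and
\eqref{e:glow} give
$$\per A\le9\cdot2^{n-4}\le g(n-1).$$
Both inequalities are equalities by \eqref{e:assume}, so $A$ is the cube.

Otherwise $A$ has the form \eqref{e:cut} with $k,l\ge1$ and $k+l=n-1$. Let
$A_1$ and $A_2$ be the matrices from Proposition~\ref{p:cut}. Their orders are
less than $n$, so induction and \eqref{e:super} give
$$\per A\le(\per A_1)(\per A_2)\le g(k)g(l)\le g(n-1).$$
Again \eqref{e:assume} makes each inequality an equality. The first equality,
together with the claim, shows that $A=A_1*A_2$. The second shows that $A_1$
and $A_2$ are extremal. Write
$$k=3q_1+r_1\qquad l=3q_2+r_2$$
with $0\le r_1,r_2\le2$. By induction, $A_i$ is an iterated splice of $q_i$
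cubes and $r_i$ squares. The third equality says that $r_1+r_2\le2$. Hence
$q_1+q_2=q$ and $r_1+r_2=r$, which completes the induction.
\end{proof}

\begin{remark} Although the two building blocks are planar, their splices need
not be. A splice of two cubes has a $3\times3$ block of ones, so its graph
contains $K_{3,3}$. This subgraph does not obstruct convertibility, since every
perfect matching uses just one of its edges.
\end{remark}

\section{Consequences}
\label{s:cons}

\subsection{Cokernels}

By Theorem~\ref{th:main}, the largest order of a finite Kasteleyn cokernel of a
bipartite graph with $2n$ vertices is $g(n-1)$. The stable equivalence in
Proposition~\ref{p:splice} also restricts the groups that reach this order.

\begin{corollary} Let $K$ be a Kasteleyn signing of order $n\ge4$ with
$|\coker K|=g(n-1)$, and let $n-1=3q+r$ with $0\le r\le2$. Then the number of
invariant factors of $K$ that are divisible by $3$ is at least $q+1$ and at
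most $2q$. In particular $\coker K$ is not cyclic.
\end{corollary}

\begin{proof} The number in question is the corank $c(K)$ of $K$ modulo 3. It
is at most $2q$ because $|\det K|=3^{2q}2^r$.

Let $A$ be the support of $K$. We first show that $c(K)$ depends only on $A$.
Normalize one diagonal of $A$ to be the main diagonal. If $K'$ is another
Kasteleyn signing, we can negate rows so that $K$ and $K'$ agree there. Form
the directed graph with an arc $i\to j$ for each off-diagonal 1 in $A$, and
label the arc by $K_{i,j}K'_{i,j}$. This graph is strongly connected, because
the proof of Theorem~\ref{th:main} shows that $A$ is not block triangular. Each
simple directed cycle, completed by main diagonal entries, is a diagonal of
$A$. Since both signings are Kasteleyn, the labels on the cycle have product 1.
The same then holds for every closed directed walk. Thus the product $s_j$ of
the labels along a directed walk from $1$ to $j$ is independent of the walk,
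and
$$K'_{i,j}=s_iK_{i,j}s_j.$$
So $K$ and $K'$ have isomorphic cokernels.

We may therefore assume that $K$ is an iterated splice of the signings
\eqref{e:atoms}. The signed square has $c=0$. The signed cube satisfies
$KK^T=3I$, so its cokernel has order 9 and exponent 3, and it has $c=2$.
Consider the matrix $T$ of Proposition~\ref{p:splice}. It differs from
$K_1\oplus K_2$ in one entry, so
$$c(K_1*K_2)\ge c(K_1)+c(K_2)-1.$$
If either $K_1$ or $K_2$ is invertible modulo 3, then we can clear that entry
modulo 3, and $c(K_1*K_2)=c(K_1)+c(K_2)$. By induction, an iterated splice has
$c=0$ if it involves no cubes, and $c\ge q+1$ if it involves $q\ge1$ cubes.
\end{proof}

\subsection{Sign-nonsingular matrices}

A real square matrix $M$ is \emph{sign-nonsingular} if every real matrix with
the same pattern of signs and zeroes is invertible. Equivalently, the expansion
of $\det M$ has at least one non-zero term, and all of its non-zero terms agree
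in sign. The pattern of $M$ is then a Kasteleyn signing, so
Theorem~\ref{th:main} bounds the number of these terms.

\begin{corollary} If $M$ is a sign-nonsingular matrix of order $n$, and
$$\mu=\max_{\sigma\in S_n}\ \prod_i|M_{i,\sigma(i)}|,$$
then
$$\mu\le|\det M|\le g(n-1)\,\mu.$$
Both inequalities are sharp for every $n$.
\end{corollary}

\subsection{Non-bipartite graphs}

\begin{corollary} A Pfaffian graph $G$ with $2n$ vertices has at most
$$2^{-n}\binom{2n}{n}\,g(n-1)<\bigl(2\cdot9^{1/3}\bigr)^n<4.17^n$$
perfect matchings.
\label{c:nonbip}
\end{corollary}

\begin{proof} For each set $X$ of $n$ vertices, let $G_X$ be the spanning
subgraph formed by the edges with exactly one end in $X$. It is bipartite. It
is also Pfaffian, because its perfect matchings are among those of $G$. By
Theorem~\ref{th:main} it has at most $g(n-1)$ perfect matchings. On the other
hand, each perfect matching of $G$ belongs to $G_X$ for exactly $2^n$ sets $X$,
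namely those that contain one end of each of its edges. Summing over $X$ gives
the first bound. The others follow from $\binom{2n}{n}<4^n$ and
$g(n-1)<9^{n/3}$.
\end{proof}

Theorem~\ref{th:main} itself fails without the bipartite hypothesis. The graph
$K_4$ has $3$ perfect matchings and the octahedron has $8$, while $g(1)=2$ and
$g(2)=4$. We do not expect Corollary~\ref{c:nonbip} to be sharp.

\begin{question} What is the largest number of perfect matchings of a Pfaffian
graph with $2n$ vertices?
\end{question}

\end{document}
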